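\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title[Higher Neumann eigenvalues]{Equal balls nearly maximize every Neumann eigenvalue in hyperbolic space of dimension two or three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Laugesen proved that two equal balls maximize the third Neumann eigenvalue in hyperbolic space. We treat $k$ balls and the $(k+1)$-st eigenvalue, for every $k$. When $k \geq 3$ the balls are never exactly optimal. In the hyperbolic plane they are optimal up to an additive loss of area that tends to zero as the disks grow, and we find its exact order. In dimension three they are asymptotically optimal at large volume. In all higher dimensions we prove a sharp inequality for every eigenvalue, whose constant is a conformal eigenvalue of the sphere at infinity.
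\end{abstract}

\maketitle

\section{\bf Introduction and results}

How much of the two-ball theorem survives when two is replaced by $k$? Among Euclidean regions of given volume, one ball has the largest second Neumann eigenvalue, by Szeg\H{o} \cite{S54} and Weinberger \cite{W56}. Two equal balls have the largest third eigenvalue, by Girouard, Nadirashvili and Polterovich \cite{GNP09} for simply connected plane domains and by Bucur and Henrot \cite{BH19} in general. Both statements hold in hyperbolic space too. For the first, see Ashbaugh and Benguria \cite{AB95}; the second is the main theorem of Freitas and Laugesen \cite{FL22}.

In Euclidean space the pattern stops at three balls \cite{J26}, and by scaling the relative error is the same at every volume. We will see that negative curvature changes the answer.

\subsection{Results in dimensions two and three}
Let $\Hy^n$, $n \geq 2$, have curvature $-1$ and volume element $d\gamma$. Throughout, $\Omega \subset \Hy^n$ is a bounded open set with Lipschitz boundary, volume $|\Omega|$, and Neumann eigenvalues $0=\eta_1 \leq \eta_2 \leq \cdots$. For a ball $B$, put
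\[
V_k(B) = \sup \{ |\Omega| : \eta_{k+1}(\Omega) \geq \eta_2(B) \} .
\]
A disjoint union of $k$ copies of $B$ has $\eta_{k+1}=\eta_2(B)$, and so $V_k(B) \geq k|B|$. Since $\eta_2(B)$ decreases strictly with the radius, $k$ equal balls maximize $\eta_{k+1}$ at every volume precisely when $V_k(B)=k|B|$ for every $B$. Thus the Freitas--Laugesen inequality reads
\[
V_2(B)=2|B| .
\]
Our first result extends it to all $k$ in the plane, with an error term of optimal order.

\begin{thmx}[$k$ disks are optimal up to a vanishing loss of area] \label{th:plane}
Let $n=2$ and $k \geq 2$. There are an absolute constant $c>0$ and a constant $C_k$ such that every disk $B$ with $|B| \geq 1$ satisfies
\[
k|B| + c\,\frac{k-2}{|B|} \leq V_k(B) \leq k|B| + C_k\,\frac{k-2}{|B|} .
\]
\end{thmx}

The case $k=2$ is quoted from \cite{FL22}. In terms of eigenvalues, the upper bound and \eqref{eq:hadamard} below give, for large $|\Omega|$ and a possibly larger $C_k$,
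\[
\eta_{k+1}(\Omega) \leq \big( 1+C_k|\Omega|^{-2} \big) \, \eta_{k+1}(B \sqcup \dots \sqcup B) \qquad \text{when } k|B|=|\Omega| .
\]

\begin{thmx}[$k$ balls are asymptotically optimal in dimension three] \label{th:three}
If $\Omega \subset \Hy^3$ has volume $V>8\pi k$, where $k \geq 1$, then
\[
\eta_{k+1}(\Omega) \leq \frac{4\pi k}{V} \cdot \frac{\log(1+V)+7}{\big(1-\sqrt{8\pi k/V}\,\big)^2} .
\]
The leading term is attained by $k$ equal balls. More precisely,
\[
V_k(B) = k|B| \big( 1+O_k(1/\log |B|) \big) \qquad \text{as } |B| \to \infty .
\]
\end{thmx}

\subsection{Results in higher dimensions}
For $m \geq 2$, the $k$-th conformal eigenvalue of the sphere \cite{CE03} is
\[
\Lambda_k(S^m) = \sup \nu_k(\mathfrak g) \operatorname{Vol}(\mathfrak g)^{2/m} .
\]
Here $\mathfrak g$ runs over smooth metrics conformal to the round one, and $0=\nu_0<\nu_1 \leq \cdots$ are the Laplace eigenvalues. The supremum is finite by Korevaar \cite{K93}. For $k=1$ it is attained by the round metric, so that $\Lambda_1(S^m)=m|S^m|^{2/m}$, by El Soufi and Ilias \cite{EI86}.

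\begin{thmx}[Sharp bound for every eigenvalue] \label{th:high}
Let $n \geq 4$, $m=n-1$ and $k \geq 1$. Every $\Omega \subset \Hy^n$ satisfies
\[
\eta_{k+1}(\Omega) \, |\Omega|^{2/m} \leq \frac{m^{1-2/m}}{m-2} \, \Lambda_k(S^m) .
\]
The constant is best possible, and
\[
\lim_{|B| \to \infty} \frac{V_k(B)}{|B|} = \left( \frac{\Lambda_k(S^m)}{\Lambda_1(S^m)} \right)^{\! m/2} .
\]
For $n \geq 5$ and $k=n+1$ this limit is strictly greater than $k$.
\end{thmx}

The statement one would most like to have, $V_k(B)=k|B|$ with no error at all, is false in every dimension and for every ball once $k \geq 3$.

\begin{thmx}[Three or more balls are never exactly optimal] \label{th:never}
If $n \geq 2$ and $k \geq 3$, then $V_k(B)>k|B|$ for every ball $B \subset \Hy^n$.
\end{thmx}

\subsubsection*{Remarks on the literature}
Recent refinements of the two-ball theorem concern $k=2$. Bucur, Martinet and Nahon \cite{BMN} proved it on the sphere. Chen and Yang \cite{CY26} replaced $\eta_3$ by the harmonic mean of $\eta_3,\dots,\eta_{n+2}$ in all space forms. Liu, Long and Zou \cite{LLZ26} treated simply connected surfaces with curvature bounded above. For general $k$, the bound of Colbois and Maerten \cite{CM08} has the form $\eta_{k+1} \leq C_n+C_n(k/|\Omega|)^{2/n}$, and does not detect the decay at large volume.

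Ji \cite{J26} proved the Euclidean analogue of Theorem~\ref{th:never} for $k=3$. The idea of composing three reflections around a triangle of balls, used in Section~\ref{sec:lower}, appears in his paper. Our domain is different, and is built to give estimates uniform in the radius.

The model for Theorem~\ref{th:plane} is the Hersch--Payne--Schiffer bound on the $k$-th Steklov eigenvalue of a simply connected domain \cite{HPS75}. That bound is sharp \cite{GP10}, and is not attained when $k \geq 2$ \cite{GP10,FS20}. Section~\ref{sec:nodal} is a quantitative counterpart of the non-attainment. Theorem~\ref{th:three} relies on the theorem of Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP21} that
\begin{equation} \label{eq:KNPP}
\Lambda_k(S^2)=8\pi k , \qquad k \geq 1 .
\end{equation}
For $k=2$, Theorem~\ref{th:high} and \cite{FL22} together recover the identity $\Lambda_2(S^m)=2^{2/m}\Lambda_1(S^m)$ for $m \geq 3$; see Kim \cite{K22}.

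\subsection{Future directions}
Three questions are left open. We do not know whether $C_k$ in Theorem~\ref{th:plane} can be taken independent of $k$. We do not know the true order of $V_k(B)-k|B|$ in dimension three. In dimension four, Theorem~\ref{th:high} makes asymptotic optimality of $k$ balls equivalent to $\Lambda_k(S^3)=k^{2/3}\Lambda_1(S^3)$, which we do not decide.

\subsection*{Notation}
The ball $B$ has radius $R$, and
\[
\lambda=\eta_2(B), \qquad s=\sinh R .
\]
In geodesic polar coordinates, the eigenfunctions for $\lambda$ are $g(r)\,\xi\cdot\theta$ with $\xi \in \R^n$. We normalize $g(R)=1$ and set $g(r)=1$ for $r>R$. The properties of $g$ that we need are collected in the appendix.

\section{\bf Blaschke products and the Borsuk--Ulam theorem}

In this section and the next two, $\Hy^2$ is the unit disk $\D$ with metric $2|dz|/(1-|z|^2)$, and $B$ is centered at the origin. A point $w$ at distance $r$ from the origin has $|w|=\tanh(r/2)$. Define
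\[
v(w)=g(r)\frac{w}{|w|}, \qquad v(0)=0 .
\]
This function is odd, is $C^1$ in $\D$, and extends continuously by $v(w)=w$ to the unit circle.

The next lemma takes the place of the folding and degree arguments in \cite{BH19,FL22}. This way of combining Blaschke products with Borsuk's theorem is known from the work of Fisher and Micchelli on widths \cite{FM80}.

\begin{lemma}[Orthogonality] \label{le:borsuk}
Let $u_1,\dots,u_k \in L^2(\Omega)$, with $u_1$ a nonzero constant. There is a Blaschke product $b$ of degree $d$, $1 \leq d \leq k$, such that $\int_\Omega (v\circ b)\,u_j \, d\gamma=0$ for $j=1,\dots,k$.
\end{lemma}

\begin{proof}
Let $p$ be a unit vector in $\C^{k+1}$. By the Carath\'eodory--Fej\'er theorem \cite{CF11}, among bounded holomorphic functions on $\D$ whose first $k+1$ Taylor coefficients are given by $p$, exactly one has least supremum norm. It equals that norm times a Blaschke product $b_p$ of degree at most $k$.

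Uniqueness gives $b_{-p}=-b_p$. The least norm is a norm on $\C^{k+1}$, hence continuous in $p$. Montel's theorem and uniqueness then show that $b_p$ depends continuously on $p$, locally uniformly in $\D$. The $k$ integrals therefore define a continuous odd map $S^{2k+1} \to \C^k$, which has a zero by the Borsuk--Ulam theorem. At a zero, $b_p$ is not a unimodular constant, since $v \circ b_p$ has mean zero.
\end{proof}

The Jacobian of $b$ with respect to hyperbolic area is
\[
J(z)=\left( \frac{|b'(z)|(1-|z|^2)}{1-|b(z)|^2} \right)^{\!2} ,
\]
and $0 \leq J \leq 1$ by the Schwarz--Pick lemma.

\begin{lemma}[Critical values control the loss of area] \label{le:defect}
If $z_1,\dots,z_{d-1}$ are the critical points in $\D$ of a Blaschke product $b$ of degree $d \geq 1$, listed with multiplicity, then
\[
\int_\D (1-J)(1-|b|^2)\, d\gamma \leq 2\pi \sum_j \big( 1-|b(z_j)|^2 \big) .
\]
\end{lemma}

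\begin{proof}
Put $\omega=-\frac12\log J \geq 0$. Direct computation of the Euclidean Laplacian gives
\[
\Delta \omega=(1-J)\,d\gamma-2\pi\sum_j\delta_{z_j}
\]
as measures. The quotient $(1-|b|^2)/(1-|z|^2)$ is smooth up to the unit circle, where it equals $|b'|>0$. Thus $\omega$ and $1-|b|^2$ are smooth near the circle and vanish on it. By Green's formula,
\[
\int_\D (1-|b|^2)\,\Delta\omega=\int_\D \omega\,\Delta(1-|b|^2)\,dx\,dy=-4\int_\D \omega |b'|^2\,dx\,dy \leq 0 . \qedhere
\]
\end{proof}

\section{\bf Proof of Theorem~\ref{th:plane} --- constructing the trial functions}

We prove the upper bound here and in the next section. The lower bound is proved in Section~\ref{sec:lower}. Fix $k \geq 3$ and suppose $\eta_{k+1}(\Omega) \geq \lambda$. We may assume $|\Omega|>k|B|$. In these two sections, $C$ denotes constants depending only on $k$.

Let $u_1,u_2,\dots$ be orthonormal real eigenfunctions of $\Omega$, with $u_1$ constant. Write $Y$ for the space of real, locally Lipschitz functions on $\D$ that are orthogonal in $L^2(\Omega)$ to $u_1,\dots,u_k$. Take $b$ from Lemma~\ref{le:borsuk}. The real and imaginary parts of
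\[
\Phi=v\circ b
\]
belong to $Y$. Let $a=\max_j(1-|b(z_j)|)$, with $a=0$ if $d=1$.

\subsection*{An enlarged quadratic form}
With the absolute constant $A$ from Proposition~\ref{pr:disk}(c), let $D=\{ z : 1-|b(z)|>A\lambda \}$. Define
\[
Q(\psi,\chi)=\int_{\Omega\cup D}\nabla\psi\cdot\nabla\chi\,d\gamma-\lambda\int_\Omega\psi\chi\,d\gamma ,
\]
where gradients are hyperbolic. We write $Q(\psi)=Q(\psi,\psi)$ and $Q(\Phi)=Q(\operatorname{Re}\Phi)+Q(\operatorname{Im}\Phi)$, and $\|\cdot\|$ for the norm in $L^2(\Omega\cup D)$. Including $D$ will let us integrate by parts there without knowing the shape of $\Omega$.

For $\psi \in Y$, expansion in eigenfunctions gives
\[
Q(\psi,\chi)=\sum_{j>k}(\eta_j-\lambda)\langle\psi,u_j\rangle\langle\chi,u_j\rangle+\int_{D\setminus\Omega}\nabla\psi\cdot\nabla\chi\,d\gamma .
\]
Since $0 \leq \eta_j-\lambda \leq \eta_j$ for $j>k$, the form $Q$ is nonnegative on $Y$, and Cauchy--Schwarz yields
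\begin{equation} \label{eq:residual}
|Q(\psi,\chi)| \leq Q(\psi)^{1/2}\,\|\nabla\chi\| \qquad \text{for } \psi\in Y \text{ and all locally Lipschitz } \chi .
\end{equation}

\subsection*{Mass transplantation}
Put $\beta=\lambda-s^{-2}$, so that $\beta \geq \lambda/2$ by Proposition~\ref{pr:disk}(a). Following Weinberger \cite{W56}, in the form used in \cite{FL22}, consider
\[
H=|\nabla v|^2-\lambda|v|^2+\beta .
\]
By Proposition~\ref{pr:ball}, $H$ is radially decreasing, and it vanishes on $\partial B$. Since $v$ is an eigenfunction on $B$, the positive part of $H$ has integral $\beta|B|$.

Conformality gives $|\nabla\Phi|^2=J\,|\nabla v|^2\circ b$, and hence
\[
|\nabla\Phi|^2-\lambda|\Phi|^2+\beta=J\,H\circ b+(1-J)(\beta-\lambda|\Phi|^2) .
\]
We integrate this identity over $\Omega$. By Proposition~\ref{pr:disk}(b), $\beta-\lambda|\Phi|^2 \leq \lambda(1-|b|^2)$. By Proposition~\ref{pr:disk}(c), $|\nabla\Phi|^2 \leq J\,H\circ b$ on $D$. Therefore
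\[
Q(\Phi)+\beta|\Omega| \leq \int_{\Omega\cup D}J\,H\circ b\,d\gamma+\lambda\int_\D(1-J)(1-|b|^2)\,d\gamma .
\]
The first integral is at most $d\beta|B|$, because $b$ covers $\D$ exactly $d$ times. Lemma~\ref{le:defect} now gives
\begin{equation} \label{eq:basic}
\beta\big(|\Omega|-d|B|\big)+Q(\Phi) \leq 4\pi k\lambda a .
\end{equation}

In particular $|\Omega| \leq d|B|+8\pi k$. This proves the upper bound when $|B|$ is bounded in terms of $k$. From now on we assume $|B|$ is large. Then, using Proposition~\ref{pr:disk}(a),
\[
d=k, \qquad \lambda \leq C/|B|, \qquad \lambda|\Omega| \leq C, \qquad Q(\Phi)<1 .
\]

\section{\bf Proof of Theorem~\ref{th:plane}, continued --- an extra nodal domain} \label{sec:nodal}

The critical values cause the loss on the right of \eqref{eq:basic}. We show that they also force a gain on the left.

\begin{proposition} \label{pr:gain}
If $a>2A\lambda$, then $a^2 \leq C\,Q(\Phi)$.
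\end{proposition}

The reason is that a suitable component of $\Phi$ has $k+2$ nodal domains. If $Q(\Phi)$ were too small, recombining its nodal pieces would produce an approximate eigenfunction with a crease.

\begin{proof}
Fix any $\e$ with $Q(\Phi)^{1/2}<\e<1$. It suffices to show $a \leq C\e$.

\smallskip\emph{Step 1 --- Reducing to a generic Blaschke product.}
After Cayley transformations, the Blaschke products of degree $k$ form an open subset of the real rational functions of degree $k$. Having a repeated critical value is a nontrivial polynomial condition on the coefficients. Hence $b$ is a limit, uniformly on $\overline\D$, of products $b_\nu$ of degree $k$ having $k-1$ distinct critical values in $\D$. After post-composing with disk automorphisms close to the identity, we may assume that no diameter of $\D$ contains two of these values.

Multiply $b_\nu$ by a unimodular constant so that a critical value of least modulus is the positive number $1-a_\nu$. Then $a_\nu\to a$. Along a subsequence the constants converge, and we absorb their limit into $b$. This changes neither $D$ nor $Q(\Phi)$, and the components of $\Phi$ remain in $Y$.

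Put $\varphi=\operatorname{Im}(v\circ b_\nu)$. As $\nu\to\infty$, it converges in $C^1$ on the closure of $\Omega\cup D$ to $\operatorname{Im}\Phi\in Y$, and $Q(\operatorname{Im}\Phi)<\e^2$. By \eqref{eq:residual} and the Cauchy--Schwarz inequality for $Q$ on $Y$, we have for large $\nu$
\begin{equation} \label{eq:approx}
|Q(\varphi)| \leq \e^2, \qquad |Q(\varphi,\chi)| \leq \e\|\nabla\chi\|+\e^2, \qquad |Q(\varphi,\psi)| \leq \e\,Q(\psi)^{1/2}+\e^2 .
\end{equation}
These hold for all $\chi$, and all $\psi\in Y$, in any fixed bounded subset of $H^1(\Omega\cup D)$. The test functions below are bounded in that space independently of $\nu$. We fix a large $\nu$, for which also $a_\nu \geq a/2$ and
\begin{equation} \label{eq:inD}
\{ |b_\nu|<1-a_\nu/2 \}\subset D .
\end{equation}
The inclusion is where we use $a>2A\lambda$.

\smallskip\emph{Step 2 --- Recombining the nodal pieces.}
The nodal set of $\varphi$ is $b_\nu^{-1}((-1,1))$. It contains exactly one critical point, which is simple. Thus it consists of $k-2$ crosscuts, each mapped homeomorphically onto $(-1,1)$, and one cross with four arms, all disjoint. Two opposite arms lie over $(1-a_\nu,1)$; call them \emph{short edges}. The other two arms lie over $(-1,1-a_\nu)$; call these and the $k-2$ crosscuts \emph{long edges}.

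There are $k+2$ nodal domains $N_1,\dots,N_{k+2}$. The two short edges together divide $\D$ into two sides. Any two nodal domains on the same side are linked by a chain of domains adjacent across long edges.

The $k$ conditions defining $Y$ and the condition $\sum t_i=0$ have a nontrivial solution in $k+2$ unknowns. So we may choose
\[
\psi=\sum_i t_i\,\varphi 1_{N_i}\in Y, \qquad \sum_i t_i=0, \qquad \max_i|t_i|=1 .
\]
Write $X=Q(\psi)^{1/2}$.

\smallskip\emph{Step 3 --- Estimating the creases.}
We claim that if $N_i$ and $N_j$ share an edge, then
\begin{equation} \label{eq:jump}
|t_i-t_j| \leq
\begin{cases}
C(X+\e) & \text{for a long edge,} \\
C(X+\e)/a & \text{for a short edge.}
\end{cases}
\end{equation}
Take the interval $(-1/2,0)$ for a long edge, and $(1-a_\nu,1-a_\nu/2)$ for a short one. Divide it into $k$ equal parts, and consider the open Euclidean disks having these parts as diameters. One of them, $\mathcal O$, contains no critical value of $b_\nu$. Its radius $2\varrho$ is at least $1/C$ or $a/C$, respectively.

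The inverse branch of $b_\nu$ on $\mathcal O$ that meets our edge takes values in $D$, by \eqref{eq:inD}. We use $w=x+iy\in\mathcal O$ as a coordinate on its image. There $\varphi=g\,y/|w|$ and, after interchanging $i$ and $j$ if necessary,
\[
\psi-t_j\varphi=(t_i-t_j)\,\varphi 1_{\{y>0\}} .
\]

Let $0 \leq \chi \leq 1$ be supported in the concentric disk of radius $\varrho$, equal to $1$ on the concentric disk of radius $\varrho/2$, and satisfy $\|\nabla\chi\| \leq C$. By the Schwarz--Pick lemma on $\mathcal O$, the support of $\chi$ has bounded hyperbolic area in both the $z$-disk and the $w$-disk. Proposition~\ref{pr:disk}(b) gives $|\varphi| \leq C\varrho$ there, and $\partial_y\varphi \geq 1$ on $y=0$. Also $\mathcal O\subset B$, so that $\varphi$ solves the eigenvalue equation in the variable $w$. The Dirichlet integral is conformally invariant, and integrating by parts we find
\[
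Q(\varphi 1_{\{y>0\}},\chi)=-\int_{\{y=0\}}\chi\,\partial_y\varphi\,dx+O(\lambda\varrho) \leq -\varrho/2 ,
\]
since $\lambda$ is small. Hence by \eqref{eq:residual} and \eqref{eq:approx},
\[
|t_i-t_j|\,\varrho/2 \leq |Q(\psi,\chi)|+|Q(\varphi,\chi)| \leq C(X+\e) ,
\]
which proves \eqref{eq:jump}.

\smallskip\emph{Step 4 --- Estimating $X$.}
Put $q_i=Q(\varphi 1_{N_i})=Q(\varphi,\varphi 1_{N_i})$. Since $\|\nabla\varphi\|^2 \leq \e^2+\lambda|\Omega| \leq C$, we have $|q_i| \leq C\e$ by \eqref{eq:approx}. The nodal domains are disjoint, and so
\[
Q(\varphi)=\sum q_i, \qquad Q(\varphi,\psi)=\sum t_iq_i, \qquad X^2=\sum t_i^2q_i .
\]
Choose one coefficient from each side of the short edges, and call them $t_+$ and $t_-$. By \eqref{eq:jump}, each $t_i$ is within $C(X+\e)$ of one of them. Thus $|(t_i-t_+)(t_i-t_-)| \leq C(X+\e)$, and \eqref{eq:approx} gives
\[
X^2=(t_++t_-)\,Q(\varphi,\psi)-t_+t_-\,Q(\varphi)+\sum_i(t_i-t_+)(t_i-t_-)\,q_i \leq C\e(X+\e) .
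\]
It follows that $X \leq C\e$.

Finally, $\max t_i-\min t_i \geq 1$, so some adjacent pair has $|t_i-t_j| \geq 1/(k+1)$. Since $a \leq 1$, either case of \eqref{eq:jump} yields $a \leq C(X+\e) \leq C\e$.
\end{proof}

We return to \eqref{eq:basic}. If $a \leq 2A\lambda$, then $\beta(|\Omega|-k|B|) \leq C\lambda^2$ at once. Otherwise Proposition~\ref{pr:gain} gives
\[
\beta\big(|\Omega|-k|B|\big) \leq 4\pi k\lambda a-a^2/C \leq C\lambda^2 .
\]
In both cases $|\Omega|-k|B| \leq C\lambda \leq C/|B|$. This is the upper bound in Theorem~\ref{th:plane}.

\section{\bf A lemma on conformal eigenvalues with rough densities}

Our trial functions in dimensions $n \geq 3$ will come from the boundary at infinity. In the next lemma, $\rho^{1-2/m}$ means the constant $1$ when $m=2$.

\begin{lemma} \label{le:rough}
Let $m \geq 2$, and let $\rho \geq 0$ be bounded, measurable and compactly supported on $\R^m$, with $V=\int\rho\,dy>0$. If $\Lambda>\Lambda_k(S^m)V^{-2/m}$, then there is a $(k+1)$-dimensional subspace of $C_c^\infty(\R^m)$ whose nonzero elements satisfy
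\[
\int|\nabla f|^2\rho^{1-2/m}\,dy<\Lambda\int f^2\rho\,dy .
\]
\end{lemma}

\begin{proof}
Both integrals keep their form under stereographic projection, if $\rho$ is transformed as a density. So we work on $S^m$, where $\rho$ is still bounded. Write $q=1-2/m$ and $L=\Lambda_k(S^m)V^{-2/m}$.

Fix $0<\e<1$. Take smooth, uniformly bounded functions $\rho_j \geq \e$ converging almost everywhere to $\rho+\e$. The first $k+1$ orthonormal eigenfunctions of the conformal metrics with volume densities $\rho_j$ are bounded in $H^1(S^m)$. By Rellich's theorem and lower semicontinuity, their weak limits along a subsequence span a $(k+1)$-dimensional space on which
\[
\int|\nabla f|^2(\rho+\e)^q \leq L\int f^2(\rho+\e) .
\]
On this space the Poincar\'e inequality gives, with $C$ independent of $\e$,
\[
\e\int f^2 \leq C\e\Big(\int|\nabla f|^2+\int f^2\rho\Big) \leq C\e^{2/m}\int f^2(\rho+\e) .
\]
So the desired strict inequality holds there when $\e$ is small. It persists under small $H^1$ perturbations of a basis. Since $m \geq 2$, smooth functions vanishing near the pole of the projection are dense in $H^1(S^m)$, and the lemma follows.
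\end{proof}

In the next two sections we use the upper halfspace $\{(y,h) : y\in\R^m,\ h>0\}$, where $m=n-1$ and $d\gamma=h^{-m-1}\,dy\,dh$. We apply the lemma to the vertical projection of the volume of $\Omega$,
\begin{equation} \label{eq:rho}
\rho(y)=\int_{\Omega_y}h^{-m-1}\,dh, \qquad \Omega_y=\{h : (y,h)\in\Omega\} ,
\end{equation}
which has integral $V=|\Omega|$.

\section{\bf Proof of Theorem~\ref{th:three} --- extension by heat flow}

For $f\in C_c^\infty(\R^2)$, define $u(\cdot,h)=e^{h^2\Delta}f$. By Plancherel's theorem,
\begin{equation} \label{eq:close}
\int_{\Hy^3}|u-f|^2\,d\gamma=\|\nabla f\|_2^2\int_0^\infty\frac{(1-e^{-\tau^2})^2}{\tau^3}\,d\tau=(\log 2)\,\|\nabla f\|_2^2 .
\end{equation}
The Dirichlet integral of $u$ over all of $\Hy^3$ diverges logarithmically. An entropy computation, of the kind familiar from logarithmic Sobolev inequalities, gives the exact rate on sets of finite volume.

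\begin{lemma} \label{le:entropy}
$\displaystyle \int_\Omega|\nabla u|^2\,d\gamma \leq \tfrac12\big(\log(1+V)+7\big)\|\nabla f\|_2^2$.
\end{lemma}

\begin{proof}
Normalize $\|\nabla f\|_2=1$. Put $t=h^2$ and $U=\nabla_yu=e^{t\Delta}\nabla f$. The left side equals
\[
\int_\Omega\big(|U|^2+|\partial_hu|^2\big)\,\frac{dy\,dh}{h} .
\]
Plancherel's theorem gives
\[
\int_{\Hy^3}|\partial_hu|^2\,\frac{dy\,dh}{h}=2\int_0^\infty\|\nabla_yU\|_2^2\,dt=1 .
\]
The heat kernel has squared $L^2$ norm $1/(8\pi t)$. Hence $x=Vt|U|^2$ satisfies $x \leq V$ everywhere.

Consider
\[
S(t)=\int_{\R^2}|U|^2\log(1+Vt|U|^2)\,dy ,
\]
which tends to $0$ as $t\to0$ and as $t\to\infty$. As a function of $U\in\R^2$, the integrand has a Hessian whose largest eigenvalue is
\[
2\log(1+x)+\frac{2x}{1+x}+\frac{4x(2+x)}{(1+x)^2} \leq 2\log(1+V)+6 .
\]
Using $\partial_tU=\Delta U$ and integrating by parts, we obtain
\[
S'(t) \geq \frac1t\int_{\R^2}\frac{x|U|^2}{1+x}\,dy-\big(2\log(1+V)+6\big)\|\nabla_yU\|_2^2 .
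\]
Integrate in $t$, noting that $dt/t=2\,dh/h$:
\[
\int_{\Hy^3}\frac{x|U|^2}{1+x}\,\frac{dy\,dh}{h} \leq \frac{\log(1+V)+3}{2} .
\]
The rest of $|U|^2$ is $|U|^2/(1+x) \leq 1/(Vh^2)$, whose integral over $\Omega$ against $dy\,dh/h$ is at most $1$. Adding the three contributions proves the lemma.
\end{proof}

Take $8\pi k/V<\Lambda<1$. By \eqref{eq:KNPP} and Lemma~\ref{le:rough}, there is a $(k+1)$-dimensional space of functions $f$ with $\|\nabla f\|_2^2<\Lambda\|f\|_{L^2(\Omega)}^2$ for $f \neq 0$. By \eqref{eq:close},
\[
\|u\|_{L^2(\Omega)} \geq (1-\sqrt\Lambda\,)\,\|f\|_{L^2(\Omega)} .
\]
So the extensions $u$ form a $(k+1)$-dimensional trial space on $\Omega$. The minimax principle and Lemma~\ref{le:entropy} give
\[
\eta_{k+1}(\Omega) \leq \frac{\Lambda\,(\log(1+V)+7)}{2(1-\sqrt\Lambda\,)^2} .
\]
Letting $\Lambda\to8\pi k/V$ proves the first assertion.

For the second, suppose $\eta_{k+1}(\Omega) \geq \eta_2(B)$ and $V \geq k|B|$, with $|B|$ large. Together with Proposition~\ref{pr:threeball}, the first assertion gives
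\[
\frac{V}{\log V+C_k} \leq \frac{k|B|}{\log|B|-3} .
\]
This forces $V \leq 2k|B|$ when $|B|$ is large. Substituting that bound into $\log V$ gives $V \leq k|B|(1+O_k(1/\log|B|))$, as required.

\section{\bf Proof of Theorem~\ref{th:high} --- projection to infinity}

\subsection*{The upper bound}
When $m \geq 3$ no smoothing is needed. For a function $f(y)$ independent of $h$,
\[
\int_\Omega f^2\,d\gamma=\int f^2\rho\,dy, \qquad
\int_\Omega|\nabla f|^2\,d\gamma=\int|\nabla_yf|^2\Big(\int_{\Omega_y}h^{1-m}\,dh\Big)dy .
\]
Among sets with a given value $\rho>0$ of \eqref{eq:rho}, the inner integral is largest for the half-line $(h_0,\infty)$ with $h_0=(m\rho)^{-1/m}$. This is because the ratio $h^2$ of the two integrands is increasing. Thus
\[
\int_{\Omega_y}h^{1-m}\,dh \leq \frac{(m\rho)^{1-2/m}}{m-2} .
\]
The inequality of the theorem now follows from Lemma~\ref{le:rough} and the minimax principle.

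\subsection*{Sharpness}
Let $\psi\in C^\infty(S^m)$, and let $\mathfrak g$ be $e^{2\psi}$ times the round metric. In geodesic polar coordinates define
\[
\Omega_R=\{(r,\theta) : r<R+\psi(\theta)\} .
\]
With $s=\sinh R$ we have $|\Omega_R|\sim s^m\operatorname{Vol}(\mathfrak g)/m$ as $R\to\infty$. Take any sequence $R\to\infty$ along which $s^2\eta_{k+1}(\Omega_R)$ has a limit $L$. It is finite by the upper bound.

Choose the first $k+1$ eigenfunctions to be orthogonal, each with squared norm $s^m$. Let $u$ be a combination of them with a fixed unit coefficient vector, and let $f_R(\theta)$ be its boundary value. Then $\int|\nabla u|^2\,d\gamma \leq (L+o(1))s^{m-2}$. Since $(\sinh^mr)' \geq m\sinh^mr$, integration by parts along each ray gives the Hardy inequality
\begin{equation} \label{eq:hardy}
\int_{\Omega_R}(u-f_R)^2\,d\gamma \leq \frac4{m^2}\int_{\Omega_R}(\partial_ru)^2\,d\gamma=o(s^m) .
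\end{equation}

Put $\tau=r-R$. On each region $\{-T<\tau<\psi(\theta)\}$ of $\R\times S^m$, the functions $u$ are bounded in $H^1$, and $\partial_\tau u\to0$ in $L^2$. After passing to a subsequence, common to all coefficient vectors, they converge weakly for every $T$ to a function $f(\theta)$ in $H^1(S^m)$. Compactness of the trace gives $f_R\to f$ in $L^2$. By \eqref{eq:hardy} and lower semicontinuity,
\[
\frac1m\int_{S^m}f^2e^{m\psi}=1, \qquad \frac1{m-2}\int_{S^m}|\nabla f|^2e^{(m-2)\psi} \leq L .
\]
The limits thus span a $(k+1)$-dimensional trial space for $\mathfrak g$, and $\nu_k(\mathfrak g) \leq (m-2)L/m$. Consequently
\[
\liminf_{R\to\infty}\eta_{k+1}(\Omega_R)\,|\Omega_R|^{2/m} \geq \frac{m^{1-2/m}}{m-2}\,\nu_k(\mathfrak g)\operatorname{Vol}(\mathfrak g)^{2/m} .
\]
Taking the supremum over $\psi$ shows the constant is best possible.

The volume $|\Omega_R|$ takes all large values, and so $\eta_2(B)V_k(B)^{2/m}$ tends to the sharp constant as $|B|\to\infty$. The case $k=1$, $\psi=0$ shows that $\eta_2(B)|B|^{2/m}$ tends to the same constant with $\Lambda_1$ in place of $\Lambda_k$. Dividing gives the limit in the theorem.

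Lastly, the round sphere has $\nu_{m+2}=2(m+1)$. For $k=m+2=n+1$ the limit is therefore at least $(2+2/m)^{m/2}$. This exceeds $m+2$ when $m \geq 4$: it is $6.25$ for $m=4$, more than $8$ for $m=5$, and more than $2^{m/2} \geq m+2$ for $m \geq 6$.

\section{\bf Proof of Theorem~\ref{th:never} and of the lower bound in Theorem~\ref{th:plane}} \label{sec:lower}

Disjoint unions show that $V_{k+l} \geq V_k+V_l$. Since $V_1(B) \geq |B|$ and $\lfloor k/3\rfloor \geq (k-2)/3$, it suffices to treat $k=3$.

Let $R$ range over a set $I$, which is either a compact interval in $(0,\infty)$ or, when $n=2$, the half-line $[1/4,\infty)$. In this section $c$ and $C$ are positive constants depending only on $n$ and $I$. We use the following facts about $B$.
\begin{enumerate}
\item[(i)] $s^{-2} \leq \lambda \leq C/s$ and $d\lambda/d|B| \leq -c\lambda/|B|$.
\item[(ii)] The eigenfunction $\varphi=g\,\xi\cdot\theta$ has $\int_B\varphi^2 \geq c|B||\xi|^2$, and $|\nabla\varphi| \leq C|\xi|/s$ within distance $1$ of $\partial B$.
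\item[(iii)] If $w$ is orthogonal to the constants and to all these eigenfunctions, then $\lambda\int_Bw^2 \leq (1-c)\int_B|\nabla w|^2$.
\end{enumerate}
For compact $I$ they follow from Proposition~\ref{pr:ball} and continuity. For $n=2$ and large $R$ they follow from Proposition~\ref{pr:disk} and \eqref{eq:hadamard}.

We use two small parameters $\e\ll\alpha$, independent of $R$. The symbol $o(1)$ denotes quantities that tend to $0$ as $\e\to0$ with $\alpha$ fixed, uniformly in $R$.

\smallskip\emph{Step 1 --- The domain.}
Place balls $B_1,B_2,B_3$ of radius $R$ at mutual distance $\alpha^2$, with centers in a totally geodesic plane $\Pi$. Let $\sigma_i$ be the reflection exchanging $B_i$ and $B_{i+1}$, with indices modulo $3$. Let $x_i\in\partial B_i$ be the point nearest $B_{i+1}$, and let $x_i'\in\partial B_i\cap\Pi$ lie at arclength $\alpha$ from $x_i$. The angle $\vartheta$ of the triangle of centers satisfies
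\[
\sin(\vartheta/2)=\frac{1}{2\cosh(R+\alpha^2/2)} ,
\]
so $x_i$ is at distance at least $c$ from the point of $\partial B_i$ nearest $B_{i-1}$. The reflection $\sigma_2$ preserves $B_1$. Choose $x_0\in\partial B_1\cap\Pi$ that it sends to the antipodal point of $\partial B_1$.

Let $U_i$ be the part of $B_i$ within distance $r_0$ of $x_i$, where $r_0$ is a small constant depending on $n$ and $I$, and $\alpha\ll r_0$. Define $U_0\subset B_1$ likewise around $x_0$. Let $S_i,S_i',S_0$ be the boundary caps of radius $\e$ around $x_i,x_i',x_0$, and let $\delta$ be their common area. We make three modifications.

\emph{Tubes.} Add the union $T_i$ of the geodesic segments from $x$ to $\sigma_ix$, for $x\in S_i\cup S_i'$. These segments have length comparable to $\alpha^2$ and are almost normal to the spheres. The volume $\mu=|T_i|$ is comparable to $\alpha^2\delta$.

\emph{Dents.} Replace $B_i$ by $\Psi_i(B_i)\subset B_i$. Here $\Psi_i$ is the flow of an inward radial vector field, cut off to a region of size comparable to $r_0$ at distance between $r_0/2$ and $r_0$ from $x_i$. The flow is run until the volume has decreased by exactly $\mu$. It distorts the metric by a factor $1+O(\mu)$, and is the identity near all the caps and their reflections.

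\emph{A spike.} Add a set $P$ made of outward radial segments of equal length over $S_0$, with
\[
|P|=\frac{\alpha\delta}{\lambda s^2} .
\]
By (i), its length is at most $\alpha$.

The result is a Lipschitz domain $\Omega$ with $|\Omega|=3|B|+|P|$.

\smallskip\emph{Step 2 --- Decomposing a function.}
Let $u\in H^1(\Omega)$, and put $\tilde u=u\circ\Psi_i$ on $B_i$. Impose the three conditions $\int_{B_i}\tilde u=0$. Then $\tilde u=\varphi_i+w_i$ on $B_i$, with $\varphi_i=g\,\xi_i\cdot\theta$ and $w_i$ as in (iii). Write
\[
|\xi|^2=\sum|\xi_i|^2, \qquad E=\sum\int_{B_i}|\nabla w_i|^2, \qquad E_T=\sum\int_{T_i}|\nabla u|^2 .
\]
By (iii) and (i),
\begin{equation} \label{eq:balls}
\sum\int_{B_i}\big(|\nabla\tilde u|^2-\lambda\tilde u^2\big) \geq cE, \qquad \sum\int_{B_i}w_i^2 \leq E/\lambda \leq s^2E .
\end{equation}

Let $S\subset\partial B_i$ be one of the caps, $U$ the neighborhood adjoining it, and $w$ either $w_i$ or $w_{i+1}\circ\sigma_i$. Write $w_U$ for the mean over $U$. The sets $U$ are uniformly Lipschitz, so the Poincar\'e inequality and the trace embedding into some $L^q$, $q>2$, hold with uniform constants. H\"older's inequality and \eqref{eq:balls} then give
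\begin{equation} \label{eq:trace}
\int_S(w-w_U)^2 \leq o(1)E, \qquad s^{-2}\int_Sw^2 \leq o(1)E .
\end{equation}

\smallskip\emph{Step 3 --- Energy in the tubes.}
Let $M_i$ and $M_i'$ be the means of $u-u\circ\sigma_i$ over $S_i$ and $S_i'$. Integrating along the segments,
\[
E_T \geq c\delta\alpha^{-2}\sum\big(M_i^2+M_i'^2\big) \geq c\delta\sum\big(\alpha^{-2}(M_i-M_i')^2+s^{-2}M_i^2\big) .
\]
By \eqref{eq:trace}, the functions $w_i$ contribute at most $o(1)E$ to the last expression. On $\partial B_i$ we have $\varphi_i-\varphi_{i+1}\circ\sigma_i=\zeta_i\cdot\theta$ for some vector $\zeta_i$. The mean of this function over a cap is a fixed multiple, close to $1$, of its value at the center. The points $x_i,x_i'$ subtend the angle $\alpha/s$. Hence
\[
E_T \geq c\delta s^{-2}\sum_i\max_{\partial B_i\cap\Pi}|\varphi_i-\varphi_{i+1}\circ\sigma_i|^2-o(1)E .
\]
Now follow $x_0$ around the triangle. Since $\sigma_3\sigma_2\sigma_1=\sigma_2$, it returns to its antipode, where $\varphi_1$ has the opposite sign. The three differences met on the way add up to $2\varphi_1(x_0)$. Therefore
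\begin{equation} \label{eq:tubes}
E_T \geq c\delta s^{-2}\varphi_1(x_0)^2-o(1)E .
\end{equation}

\smallskip\emph{Step 4 --- The dents cancel the mass of the tubes.}
By (ii), $\int_{U_i}|\nabla\tilde u|^2 \leq C(s^{-2}|\xi|^2+E)$. The dent changes the energy by at most $C\mu$ times this quantity. The dent and the tubes together change the squared $L^2$ norm by
\[
K_i=\int_{T_i}u^2-\int_{U_i}(1-\operatorname{Jac}\Psi_i)\,\tilde u^2 .
\]
The two measures here have the same total mass $\mu$, and $|1-\operatorname{Jac}\Psi_i| \leq C\mu$. Expanding about the mean $p$ of $\tilde u$ over $U_i$, the terms in $p^2$ cancel, and so
\[
|K_i| \leq C\big(|p|\sqrt{\mu Z}+Z\big), \qquad Z=\int_{T_i}(u-p)^2+\mu\int_{U_i}(\tilde u-p)^2 .
\]
Integration along the segments, together with (ii) and \eqref{eq:trace}, gives
\begin{align*}
Z & \leq C\alpha^4E_T+C\alpha^2\int_{S_i\cup S_i'}(\tilde u-p)^2+C\mu\int_{U_i}|\nabla\tilde u|^2 \\
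& \leq C\alpha^4E_T+C\mu s^{-2}|\xi|^2+o(1)E .
\end{align*}
Also $\lambda^2p^2 \leq C(s^{-2}|\xi|^2+E)$ by (i) and \eqref{eq:balls}. Thus
\begin{equation} \label{eq:mass}
\lambda|K_i| \leq C(\mu\lambda^2p^2+Z) \leq C\alpha^4E_T+C\alpha^2\delta s^{-2}|\xi|^2+o(1)E .
\end{equation}

\smallskip\emph{Step 5 --- The spike, and the conclusion.}
Integrating along the spike and using (ii) and \eqref{eq:trace},
\[
\int_P\big(|\nabla u|^2-\lambda u^2\big) \geq -C\alpha s^{-2}\int_{S_0}u^2 \geq -C\alpha\delta s^{-2}\big(\varphi_1(x_0)^2+\e^2|\xi|^2\big)-o(1)E .
\]
Combining this with \eqref{eq:balls} and Step 4, we find
\begin{align*}
\int_\Omega\big(|\nabla u|^2-\lambda u^2\big) \geq{} & (c-o(1))E+(1-C\alpha^4)E_T \\
& -C\alpha\delta s^{-2}\varphi_1(x_0)^2-C\alpha^2\delta s^{-2}|\xi|^2 .
\end{align*}
If $\alpha$ is small, and then $\e$ is small, the first three terms have nonnegative sum by \eqref{eq:tubes}. Moreover $\int_\Omega u^2 \geq c|B||\xi|^2$ by (ii). Only three conditions were imposed on $u$, and so
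\[
\eta_4(\Omega) \geq \lambda-\frac{C\alpha^2\delta}{s^2|B|}=\lambda\Big(1-C\alpha\frac{|P|}{|B|}\Big) .
\]

Let $B_*$ be the ball of volume $|B|+|P|/6$. By (i), $\eta_2(B_*) \leq \lambda(1-c|P|/|B|)$, which is at most $\eta_4(\Omega)$ if $\alpha$ was chosen small enough. Hence
\[
V_3(B_*) \geq |\Omega|=3|B_*|+|P|/2 .
\]
The volume $|P|$ is small and depends continuously on $R$. So any prescribed ball occurs as $B_*$, once $I$ contains a neighborhood of its radius. This proves Theorem~\ref{th:never}.

When $n=2$, one choice of $\alpha$ and $\e$ works for all $R \geq 1/4$, and hence for all $|B_*| \geq 1$. By (i), $|P| \geq c\alpha\delta/s$, which is at least an absolute constant times $1/|B_*|$. This completes the proof of Theorem~\ref{th:plane}.

\appendix
\section{Estimates for the second Neumann eigenfunction of a ball}

\begin{proposition}[All dimensions] \label{pr:ball}
The eigenspace of $\lambda=\eta_2(B)$ consists of the functions $g(r)\,\xi\cdot\theta$, where $g(0)=0$, $g'>0$ on $(0,R)$, $g'(R)=0$, and
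\[
-(g'\sinh^{n-1}r)'+(n-1)\,g\sinh^{n-3}r=\lambda g\sinh^{n-1}r .
\]
With $g=1$ on $[R,\infty)$, the function $g'^2+(n-1)g^2/\sinh^2r-\lambda g^2$ is decreasing on $(0,\infty)$. Further, $\lambda>(n-1)/s^2$ and
\begin{equation} \label{eq:hadamard}
\frac{d\lambda}{d|B|}=-\frac{\lambda-(n-1)s^{-2}}{\int_Bg^2\,d\gamma} .
\end{equation}
\end{proposition}

For the eigenspace and the monotonicity, see \cite[Sections 3 and 6]{AB95} or \cite[Section 7 and Appendix A]{FL22}. The lower bound on $\lambda$ is read off from the Rayleigh quotient. Formula \eqref{eq:hadamard} is the usual derivative of a Sturm--Liouville eigenvalue with respect to a Neumann endpoint.

\begin{proposition}[Two dimensions] \label{pr:disk}
Let $n=2$ and $G(r)=\tanh(r/2)$. There are absolute constants $A$ and $C$ such that:
\begin{enumerate}
\item[(a)] $\lambda \geq 2\pi/|B| \geq 2/s^2$, and $\lambda|B|\to2\pi$ as $R\to\infty$;
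\item[(b)] $g \geq G$, and $g \leq CG$ if $R \geq 1$;
\item[(c)] if $1-G(r)>A\lambda$, then $r<R$ and $\lambda g(r)^2 \leq \lambda-s^{-2}$;
\item[(d)] for large $R$, one has $g' \leq C\lambda$ on $[R-1,R]$ and $\eta_4(B) \geq 3\lambda/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $G$ satisfies $G'\sinh r=G$, and solves the radial equation with eigenvalue $0$. Hence
\begin{equation} \label{eq:wronskian}
(gG'-g'G)\sinh r=\lambda\int_0^rgG\sinh, \qquad 0<r \leq R .
\end{equation}
Since $g \leq 1$ and $\cosh r-1=G\sinh r$, this gives $0 \leq -(g/G)' \leq \lambda$. Therefore
\begin{equation} \label{eq:ratio}
1 \leq g/G \leq 1/G(R)+\lambda(R-r) \qquad \text{on } (0,R] .
\end{equation}
At $r=R$, formula \eqref{eq:wronskian} yields
\[
\lambda\int_0^RG^2\sinh \leq G(R) \leq \lambda G(R)(\cosh R-1) .
\]
As $|B|=2\pi(\cosh R-1)$, part (a) follows, and then (b) follows from \eqref{eq:ratio}.

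For (c), note that $1-G(r) \leq 2e^{-r}$ and $\lambda \geq 2e^{-R}$. The hypothesis therefore implies $e^{R-r}>A$. By \eqref{eq:ratio} and (a), if $A$ is large then
\[
g(r) \leq (1-e^{-r})\big(1+Ce^{-R}(1+R-r)\big) \leq 1-2e^{-R} .
\]
This suffices, since $1/(\lambda s^2) \leq 1/(\cosh R+1) \leq 2e^{-R}$.

For (d), integrating the radial equation from $r$ to $R$ gives $g'\sinh r \leq \lambda s(R-r)$. The lowest eigenfunction of angular order $\ell \geq 2$ has an increasing radial part $g_\ell$, because $(g_\ell'\sinh r)'$ changes sign only once. The proof of (a), with $G^\ell$ in place of $G$, shows that its eigenvalue is at least $2\pi\ell/|B|$. An eigenfunction whose radial part changes sign is a Dirichlet eigenfunction of a smaller disk, and so has eigenvalue at least $1/4$. These cases cover all eigenvalues beyond $\eta_3(B)=\lambda$, and (a) completes the proof.
\end{proof}

\begin{proposition}[Three dimensions] \label{pr:threeball}
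If $n=3$, then $\lambda \geq 4\pi(\log|B|-3)/|B|$.
\end{proposition}

\begin{proof}
The function $G=\coth r-r/\sinh^2r$ solves the radial equation with eigenvalue $0$. It satisfies $0<G<1$ and $G'\sinh^2r=2r\coth r-2$. As in \eqref{eq:wronskian},
\[
2R-2 \leq G'(R)\,s^2=\lambda\int_0^RgG\sinh^2 \leq \frac{\lambda|B|}{4\pi} .
\]
Finally, $|B|=\pi(\sinh2R-2R) \leq e^{2R+1}$.
\end{proof}

\end{document}
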